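# Prescribing sign-changing Webster curvature in dimension three: sharp compactness and degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afeltra proved compactness and a degree formula for the prescribed Webster curvature equation on CR three-manifolds. He assumes that the CR Yamabe constant is positive and that the curvature $K$ is positive with isolated critical points. We remove all three assumptions, requiring instead that $0$ be a regular value of $K$. We also show that the remaining matrix condition is necessary and sufficient for locally uniform bounds. The main new tool is a Liouville theorem for indefinite equations at the critical exponent on the Heisenberg group, proved without moving planes.

## 1. Introduction

Let $(M,J,\theta)$ be a closed, connected, strictly pseudoconvex pseudohermitian three-manifold. Put $L=-4\Delta_b+R$ and $dV=\frac14\theta\wedge d\theta$. The form $u^2\theta$ has Webster curvature $K$ exactly when
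$$Lu=Ku^3,\qquad u>0. \tag{1.1}$$
The CR Yamabe constant $\mathcal Y$ has the sign of the first eigenvalue $\lambda_L$ of $L$. Let $\psi_1>0$ be a first eigenfunction.

If $\mathcal Y>0$, define $G$ by $LG(\cdot,\xi)=4\delta_\xi$. In CR normal coordinates at $\xi$, for a normal contact form equal to $\theta$ at $\xi$,
$$G=\frac1{2\pi|p|^2}+A(\xi)+o(1). \tag{1.2}$$
For $S=\{\xi_1,\dots,\xi_N\}\subset\{K>0\}$, let $\mu(S)$ be the least eigenvalue of the matrix $\mathsf M(S)$ given by
$$\mathsf M_{jj}=-\frac{\Delta_bK(\xi_j)}{K(\xi_j)^2}-32\frac{A(\xi_j)}{K(\xi_j)},\qquad \mathsf M_{jk}=-\frac{32\,G(\xi_j,\xi_k)}{\sqrt{K(\xi_j)K(\xi_k)}}\quad(j\ne k).$$
This is the matrix of [A2]. That paper prints $1/(4\pi)$ in (1.2), but the constant 32 belongs to the normalization (1.2) of [CMY1]. We derive all constants and use no result of [A2].

### Previous results

Afeltra [A2] proved that the solution set of (1.1) is compact if $\mathcal Y>0$, $K$ is smooth and positive with isolated critical points, and $\mu(S)\ne0$ for every nonempty set $S$ of critical points. For Morse $K$ he obtained the degree formula (1.4) below. This extended existence results of Gamara [G]; see also [CAY]. The Riemannian models are [Li, BCCH].

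Qiang, Tang and Wang [QTW1, QTW2] have since proved compactness and degree formulas on standard spheres of all dimensions, for positive $K$ under flatness conditions. A compactness result of Li, Tang and Zhou on the CR three-sphere is reported in [QTW1]; I have not seen that paper. Existence results by flows and by sub- and supersolutions are in [HNZ, DRY].

For sign-changing Riemannian curvature, estimates near $\{K=0\}$ were obtained by moving planes [CL, Lin], a method not available here. On the Heisenberg group, [BCC] treats indefinite equations with subcritical exponents. I know of no earlier such estimate at the critical exponent.

### New results

Let
$$\mathcal K=\{K\in C^2(M):\ \max K>0,\ dK\ne0\text{ on }K^{-1}(0)\},\qquad \mathcal C(K)=\{dK=0,\ K>0\}.$$
Call $K\in\mathcal K$ **admissible** if one of the following holds:

- $\mathcal Y>0$ and $\mu(S)\neq0$ for every nonempty finite $S\subset\mathcal C(K)$;
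- $\mathcal Y=0$ and $\int K\psi_1^4<0$;
- $\mathcal Y<0$.

The condition for $\mathcal Y=0$ is necessary for solvability, as one sees by multiplying (1.1) by $\psi_1^4u^{-3}$.

When the solution set is compact in the open positive cone of $C^0(M)$, let $d(K)$ be the Leray–Schauder degree of $u-(L+c_0)^{-1}(Ku^3+c_0u)$ around it. It does not depend on $c_0>-\lambda_L$, and it is the same in the Hölder spaces used in [A2].

On the manifold of $N$-point subsets of $M$, put
$$K_N(S)=\sum_{\xi\in S}K(\xi),\qquad \mathcal C_N=\{S\subset \mathcal C(K):|S|=N,\ \mu(S)>0\}.$$
If $\mathcal Y>0$ and $K$ is admissible, $\mathcal C_N$ is a compact isolated set of critical points of $K_N$, and it is empty for large $N$ (§7). Let $\operatorname{Ind}(K_N,\mathcal C_N)$ be the Poincaré–Hopf index of the gradient of $K_N$ around it.

**Theorem 1.** *Let $K\in\mathcal K$.*

*(a) If $K$ is admissible, there are a constant $C$ and a $C^2$-neighbourhood of $K$ such that $1/C\le u\le C$ for all solutions with curvature in that neighbourhood. For smooth $K$, the solution set is therefore compact in every $C^k$.*

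*(b) Let $K$ be admissible. Then $d(K)=0$ if $\mathcal Y<0$, and $d(K)=-1$ if $\mathcal Y=0$. If $\mathcal Y>0$,*
$$d(K)=-1-\sum_{N\ge1}\operatorname{Ind}(K_N,\mathcal C_N). \tag{1.3}$$
*For Morse $K$ this reads*
$$d(K)=-1-\sum_{\emptyset\ne S\subset\mathcal C(K),\ \mu(S)>0}(-1)^{\sum_{\xi\in S}\operatorname{ind}(K,\xi)}. \tag{1.4}$$
*In particular, (1.1) is solvable whenever $d(K)\ne0$.*

*(c) If $\mathcal Y>0$ and $K$ is not admissible, there are $K_i\to K$ in $C^2$ and corresponding solutions with $\max u_i\to\infty$.*

The new features are that $K$ may change sign, $\mathcal Y$ is arbitrary, $\mathcal C(K)$ is arbitrary, and the converse (c) holds. Degenerate zeros of $K$ are not treated. The proof rests on two further results, of which the first concerns the sublaplacian $L_0=-(X^2+Y^2)$ of the Heisenberg group $\mathbb H=\mathbb C\times\mathbb R$.

**Theorem 2.** *The equation $L_0v=Pv^3$ has no positive solution on $\mathbb H$ if*

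*(I) $P$ is a nonconstant real affine function of $z$, or*

*(II) $P=\gamma t+Q(z)$, where $\gamma\neq0$ and $Q$ is a real polynomial of degree at most two.*

**Theorem 3.** *Let $K$ be a $C^2$ function on a strictly pseudoconvex pseudohermitian three-manifold, not necessarily closed. The solutions of (1.1) are uniformly bounded near every point where $dK\ne0$ or $K<0$.*

Section 3 adapts the Pohozaev method of [Li, A1, A2], using a comparison radius in the spirit of [D]. The reduction to a Liouville theorem in §4 follows the scheme of [BCN]; the main new argument is Proposition 4.2. To compute the degree we add a constant source to (1.1) instead of lowering the exponent.

## 2. Preliminaries

### The Heisenberg group

Write $p=(z,t)=(x,y,t)$, with product $(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}z\bar z')$. Put
$$X_1=X=\partial_x+2y\partial_t,\quad X_2=Y=\partial_y-2x\partial_t,\quad \nabla=(X,Y),\quad\theta_0=dt+2(x\,dy-y\,dx).$$
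For the standard structure $J_0$ we have $L=L_0$, $\Delta_b=\frac14(X^2+Y^2)$, and $dV$ is Lebesgue measure. Let $\delta_r(z,t)=(rz,r^2t)$, $|p|=(|z|^4+t^2)^{1/4}$, $B_r(p)=\{p':|p^{-1}p'|<r\}$ and $B_r=B_r(0)$. Fix a cutoff $0\le\chi\le 1$, equal to 1 on $B_1$ and supported in $B_2$, and put $\chi_\rho=\chi\circ\delta_{1/\rho}$.

For a smooth function $f$, the field
$$V_f=f\partial_t+\tfrac14(Xf\,Y-Yf\,X)$$
is a contact field, and
$$[X_l,V_f]=\tfrac14(X_lXf\,Y-X_lYf\,X),\qquad \operatorname{div}V_f=2\partial_tf=-\tfrac12[X,Y]f. \tag{2.1}$$

Let $U=(t^2+(1+|z|^2)^2)^{-1/2}$ and $U_\epsilon=\epsilon^{-1}U\circ\delta_{1/\epsilon}$. Direct computation gives
$$L_0U=4U^3,\quad \int U^3=2\pi,\quad\int U^4=\int|z|^2U^4=\frac{\pi^2}4,\quad L_0|p|^{-2}=8\pi\delta_0 .$$
Put
$$E_1=\partial_x-2y\partial_t,\quad E_2=\partial_y+2x\partial_t,\quad E_3=\partial_t,\quad E_4=x\partial_x+y\partial_y+2t\partial_t .$$
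Let $D_m=E_m$ for $m\le3$, and $D_4=E_4+1$.

We use the following known facts. The constants in the first two are uniform over $C^\infty$-compact families of structures.

* **Interior estimates** [FS, JL]. If $Lu=f$, then $\sup|u|+\sup|f|$ locally controls the Folland–Stein $\Gamma^{1,\alpha}$ norm of $u$, and $\sup|u|+\|f\|_{\Gamma^{k,\alpha}}$ controls its $\Gamma^{k+2,\alpha}$ norm. In particular our solutions lie in $\Gamma^{3,\alpha}$.
* **Harnack inequality** [CDG]. It holds for nonnegative solutions of $Lu=Vu$ with $V$ bounded in $L^3$. Consequently, entire $L_0$-harmonic functions bounded below are constant.
* **Classification** [CLMR]. For constant $\kappa>0$, the positive solutions of $L_0v=\kappa v^3$ on $\mathbb H$ are the left translates of $2\kappa^{-1/2}U_\epsilon$. We call them bubbles. Each has energy $\int\kappa^2v^4=4\pi^2$.
* **Spectrum** [F, MU]. Let $\dot S\subset L^4$ be the completion of $C_c^\infty(\mathbb H)$ in $\|\nabla v\|_2$. The problem $L_0v=\nu U^2v$ in $\dot S$ has eigenvalues $4(2j+1)(2k+1)$, $j,k\ge0$. The eigenspace of 4 is spanned by $Z_0=U$, and that of 12 by $Z_m=D_mU$, $1\le m\le4$.

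### Charts

Let $d$ be a Carnot–Carathéodory distance, with balls $\mathsf B(\xi,r)$. Darboux's theorem and a linear symplectic map give charts $\Psi_\xi$ centred at $\xi$, with $\Psi_\xi^*\theta=\theta_0$, and with $\Psi_\xi^*J=J_0$ at $0$. The next lemma is a contact form of the Chern–Moser normalization.

**Lemma 2.1.** *There are "normal" charts $\Phi_\xi$ centred at $\xi$ with*
$$\Phi_\xi^*\theta=\varphi^2\theta_0,\qquad\varphi(0)=1,\qquad\Phi_\xi^*J=J_0+O(|p|^4).$$
*Locally they depend smoothly on $\xi$ and $J$.*

*Proof.* Start with $\Psi_\xi$. Suppose that $\delta_r^*J=J_0+r^k\dot J+O(r^{k+1})$, where $k\in\{1,2,3\}$. Then $\dot J$ anticommutes with $J_0$, and its coefficients in the frame $X,Y$ are homogeneous polynomials of weighted degree $k$. Such tensors form a space of dimension $4,8,12$ respectively.

Composing with the time-one flow of $V_f$, with $f$ a homogeneous polynomial of degree $k+2$, adds $\mathcal L_{V_f}J_0$ to $\dot J$. These $f$ form a space of dimension $6,9,12$. The kernel of $f\mapsto\mathcal L_{V_f}J_0$ is the degree $k$ part of the algebra $\mathfrak{su}(2,1)$ of infinitesimal CR automorphisms, which has dimension $2,1,0$. The map is therefore onto, and a fixed right inverse removes $\dot J$. These flows fix $0$ and have conformal factor 1 there. ∎

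In all these charts $d$ is uniformly comparable to $|p^{-1}p'|$. In a normal chart put $\hat u=\varphi\,u\circ\Phi_\xi$. Conformal covariance gives $\hat L\hat u=\varphi^3(Lu)\circ\Phi_\xi$, where
$$\hat L=L_0-\sum_{k,l} X_k(h^{kl}X_l\,\cdot)+\hat R,\qquad h^{kl}=O(|p|^4),\quad \hat R=O(|p|^2), \tag{2.2}$$
with smooth coefficients. The bound on $\hat R$ holds because $r^2\hat R\circ\delta_r$ is the curvature of $\delta_r^*J=J_0+O(r^4)$.

Thus $\hat L|p|^{-2}-8\pi\delta_0$ is a bounded function. For $\mathcal Y>0$, this gives (1.2) for $\hat G$, with a remainder continuous in the point, the pole and the structure. It also gives $G\asymp d^{-2}$.

The constant $b_0$ in an expansion $\hat h=|p|^{-2}+b_0+o(1)$ does not depend on the chart. Indeed, $|p|^4$ is a polynomial and $|p|^6$ is not. Hence $b_0$ is the only number for which $h^{-2}+2b_0h^{-3}$ is a smooth function plus $o(d(\cdot,\xi)^6)$. In particular, our charts and CR normal coordinates give the same $A$.

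### Sequences

A *solution sequence* on a connected contact three-manifold $(\Omega,\theta)$ consists of CR structures $J_i\to J$ in $C^\infty_{\rm loc}$, functions $K_i\to K$ in $C^2_{\rm loc}$, constants $s_i\geq0$, and functions $u_i>0$, on domains exhausting $\Omega$, such that
$$L_iu_i=K_iu_i^3+s_i,\qquad s_i\le Cu_i .$$
In Harnack's inequality we treat $s_i/u_i$ as a bounded potential.

A point $\bar\xi$ is a *blow-up point* if $u_i(\xi_i)\to\infty$ for some $\xi_i\to\bar\xi$. We pass to subsequences freely. By a diagonal argument we may assume that $u_i$ is locally bounded off the closed set of blow-up points.

Given convergent $\xi_i$, radii $r_i\to0$ and numbers $\kappa_i>0$, we *rescale* by
$$v_i=r_i\kappa_i^{1/2}\,u_i\circ\Psi_{\xi_i}\circ\delta_{r_i},\qquad P_i=\kappa_i^{-1}K_i\circ\Psi_{\xi_i}\circ\delta_{r_i}. \tag{2.3}$$
If $P_i$ converges in $C^2_{\rm loc}$, this is a solution sequence on $\mathbb H$. Its curvatures are $P_i$, its limit structure is $J_0$, and its source is at most $Cr_i^2v_i$. We take $\kappa_i=1$ unless stated otherwise.

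We also use the standard **selection argument** (cf. [PQS]). Let $\varrho_i>0$ be continuous on $\overline{\mathsf B}(\xi_i',\ell_i)$, with $\ell_i/\varrho_i(\xi_i')\to\infty$. Let $\xi_i$ maximize $(\ell_i-d(\cdot,\xi'_i))/\varrho_i$, and put $r_i=\varrho_i(\xi_i)$. Then for some $R_i\to\infty$,
$$\varrho_i\ge r_i/2\quad\text{on }\mathsf B(\xi_i,R_ir_i)\subset \mathsf B(\xi'_i,\ell_i). \tag{2.4}$$

Taking $\varrho_i=1/u_i$ and rescaling produces a bounded positive entire solution with constant curvature. This has two consequences.

* **(N)** There is no blow-up point in $\{K<0\}$. Otherwise $L_0v=-\kappa v^3$, $\kappa>0$, has a bounded positive solution. A limit of its translates attains a positive maximum, which is impossible.
* **(B)** If the balls $\mathsf B(\xi_i',\ell_i)$ stay in a compact subset of $\{K>0\}$ and $\ell_iu_i(\xi'_i)\to\infty$, they carry energy $\int K_i^2u_i^4\ge4\pi^2-o(1)$.

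## 3. Blow-up where $K>0$

**Lemma 3.1.** *On a ball $B$ centred at $0$, let $\hat L_i\to\hat L$ be operators of the form (2.2) with coefficients converging in $C^\infty$. Let $K_i\to K$ in $C^2$, with $K(0)>0$, put $a=2K(0)^{-1/2}$, and let $\epsilon=\epsilon_i\to0$. Suppose that*
$$\hat L_iu_i=K_iu_i^3+f_i+g_i,$$
*where $f_i/\epsilon\to f$ in $C^\infty$, and $\epsilon^3g_i\circ\delta_\epsilon\to0$ in $C^\infty$ with supports in a fixed compact set. Suppose also that*
$$0<u_i\le CU_\epsilon\ \text{ on }B,\qquad \epsilon\,u_i\circ\delta_\epsilon\to aU\ \text{ locally uniformly}. \tag{3.1}$$
*Then, along a subsequence, $u_i/\epsilon\to h=a(|p|^{-2}+b)$ off the origin, where $b$ is continuous and $\hat Lh=8\pi a\delta_0+f$. Moreover, the numbers $I^m=\int g_iD_mu_i$ satisfy*
$$I^m=\big(\pi^2K(0)^{-2}+o(1)\big)\,\partial_mK_i(0)+O(\epsilon)\qquad(m=1,2,3), \tag{3.2}$$
$$I^4=2\pi^2\epsilon^2\Big(\frac{\Delta_bK(0)}{K(0)^2}+\frac{16}\pi\frac{b(0)}{K(0)}+o(1)\Big)+o(\epsilon)|\nabla K_i(0)|. \tag{3.3}$$

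Here $\Delta_b$ is the flat operator. At a critical point of $K$ it agrees with that of $\theta$.

*Proof.* Scaled interior estimates give $|\nabla^ku_i|\le C\epsilon(\epsilon+|p|)^{-2-k}$ for $k\le2$ on smaller balls. By dominated convergence $K_iu_i^3/\epsilon\to8\pi a\delta_0$, while $g_i/\epsilon\to0$ in $L^1$. This gives $h$, with convergence of two horizontal derivatives off $0$. The function $b$ is continuous because $\hat Lb$ is bounded.

The fields $E_1,E_2,E_3$ are divergence free and commute with $X,Y$. Also $[X_l,E_4]=X_l$ and $\operatorname{div}E_4=4$. Multiplying the equation by $\chi_\rho D_mu_i$, with $\rho$ small and fixed, therefore gives
$$I^m=\mathcal B^m_\rho(u_i)+\frac14\int E_m(\chi_\rho K_i)u_i^4+\int\chi_\rho\big((\hat L_i-L_0)u_i-f_i\big)D_mu_i,$$
where
$$\mathcal B^m_\rho(u)=\int \Big(D_mu\,\nabla u\cdot\nabla\chi_\rho-\tfrac12|\nabla u|^2E_m\chi_\rho\Big).$$
By (2.2), $|(\hat L_i-L_0)u_i-f_i|\le C\epsilon$. So the last integral is $O(\epsilon^2|\log\epsilon|)$ for $m\le3$, and is bounded by $C\rho^2\epsilon^2$ for $m=4$. In the middle integral, derivatives of $\chi_\rho$ contribute $O_\rho(\epsilon^4)$.

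For $m\le3$ we have $\mathcal B^m_\rho(u_i)=O(\epsilon^2)$ and $E_mK_i=\partial_mK_i(0)+O(|p|)$. Since $\frac14a^4\int U^4=\pi^2K(0)^{-2}$, (3.2) follows.

For $m=4$ we have, uniformly in $i$,
$$E_4K_i=z\cdot\nabla K_i(0)+2t\,\partial_tK_i(0)+\partial_z^2K_i(0)[z,z]+o(|p|^2).$$
The function $|p|^2U^4$ is integrable. Dominated convergence and the symmetries of $U$ show that the middle term equals
$$o(\epsilon)|\nabla K_i(0)|+\epsilon^2\big(2\pi^2K(0)^{-2}\Delta_bK(0)+o(1)\big).$$

Finally, put $h_0=|p|^{-2}$. Then
$$\epsilon^{-2}\mathcal B^4_\rho(u_i)\to a^2\mathcal B^4_\rho(h_0+b)=a^2\rho^2\mathcal B^4_1(\rho^{-2}h_0+b\circ\delta_\rho).$$
The number $\mathcal B_\rho^4(h_0)=\rho^{-2}\mathcal B^4_1(h_0)$ is independent of $\rho$, because $h_0$ is harmonic off $0$. So it vanishes. By interior estimates, $b\circ\delta_\rho\to b(0)$ smoothly off $0$. As $\rho\to0$ only the cross term survives, and it tends to
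$$a^2b(0)\int\nabla h_0\cdot\nabla\chi=8\pi a^2b(0).$$
This proves (3.3). ∎

**Proposition 3.2.** *Let $\bar\xi$ be a blow-up point of a solution sequence, with $K(\bar\xi)>0$. Along a subsequence there are $\xi_i\to\bar\xi$ and $\epsilon_i\to0$ such that $s_i=O(\epsilon_i)$ and, in the normal charts at $\xi_i$, the functions $\hat u_i$ satisfy (3.1) on a fixed ball. Moreover,*
$$dK(\bar\xi)=0,\qquad \frac{\Delta_bK(\bar\xi)}{K(\bar\xi)^2}+\frac{16}\pi\frac{b(0)}{K(\bar\xi)}=0. \tag{3.4}$$

We first record what follows if this conclusion holds at every point of a nonempty blow-up set $\Sigma$. Then $\Sigma=\{\bar\xi_j\}$ is closed and discrete, so its complement is connected. By Harnack's inequality the scales $\epsilon_{j,i}$ are comparable to one of them, say $\epsilon_i$. We may assume that $\epsilon_{j,i}/\epsilon_i\to\lambda_j\in(0,\infty)$ and $s_i/\epsilon_i\to\sigma\geq0$. With $a_j=2K(\bar\xi_j)^{-1/2}$, we obtain
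$$\frac{u_i}{\epsilon_i}\to h>0\ \text{ off }\Sigma,\qquad Lh=8\pi\sum_j a_j\lambda_j\delta_{\bar\xi_j}+\sigma,\qquad K_i^2u_i^4\,dV\rightharpoonup4\pi^2\sum_j\delta_{\bar\xi_j}. \tag{3.5}$$

*Proof.* It suffices to prove (3.1). Then $s_i\le Cu_i$ gives $s_i=O(\epsilon_i)$. Lemma 3.1 with $g_i=0$ gives first $dK_i(\xi_i)=O(\epsilon_i)$ and then (3.4).

*Step 1. Assume that $\int K_i^2u_i^4\le6\pi^2$ on a fixed neighbourhood of $\bar\xi$.*

The selection argument produces a bubble near $\bar\xi$. Centre the normal charts at maximum points $\xi_i$ of $u_i$ near its peak. This gives the convergence in (3.1) for suitable $\epsilon_i$.

On a fixed ball $B_{2\rho}$ we have $|p|\hat u_i(p)\le C$. Otherwise $|p_i|\hat u_i(p_i)\to\infty$, which forces $|p_i|/\epsilon_i\to\infty$. By (B), a ball of radius $c|p_i|$ about $p_i$ then carries a second bubble. The total energy would be at least $8\pi^2-o(1)$.

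Let $r_i\le\rho$ be maximal such that $\hat u_i\le2aU_{\epsilon_i}$ on $B_{r_i}$. Then $\epsilon_i'=\epsilon_i/r_i\to0$. Suppose that $r_i\to0$, and put $v_i=r_i\hat u_i\circ\delta_{r_i}$. Then $v_i\le2aU_{\epsilon'_i}$ on $B_1$, with equality somewhere on $\partial B_1$. Since $v_i\le C/|p|$, Harnack's inequality gives $v_i\le C_RU_{\epsilon_i'}$ on each $B_R$.

Lemma 3.1 now applies on every $B_R$, with $\hat L=L_0$, constant $K$, and $f=0$. The function $b$ is entire, harmonic and bounded below, hence constant. The equality on $\partial B_1$ gives $b=1$. But (3.2) and (3.3) give $b(0)=0$. So $r_i$ stays away from zero, which proves (3.1).

*Step 2. The energy assumption holds along a subsequence.*

For a small fixed $r_0$, define the 1-Lipschitz functions
$$\varrho_i(\xi)=\sup\Big\{r\le r_0:\int_{\mathsf B(\xi,r)}K_i^2u_i^4\le6\pi^2\Big\}.$$
Suppose that $\varrho_i(\bar\xi)\to0$. Select $\xi_i\to\bar\xi$ and $r_i\to0$ as in (2.4), and rescale. The new sequence on $\mathbb H$ has constant limit curvature. It satisfies the assumption of Step 1 near every point, and its energy on a fixed compact set is at least $6\pi^2$.

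By the classification, this sequence cannot be locally bounded. So (3.5) applies, and there are at least two blow-up points $p_1,p_2$. The maximum principle gives
$$h(p)\ge a\lambda_1|p_1^{-1}p|^{-2}+a\lambda_2|p_2^{-1}p|^{-2}.$$
Hence $b(0)>0$ at $p_1$. This contradicts (3.4), since the limit curvature is constant. ∎

## 4. The zero set

**Lemma 4.1.** *Let $\bar\xi$ be a blow-up point of a solution sequence, with $K(\bar\xi)=0$ and $dK(\bar\xi)\ne0$. Then $L_0v=Pv^3$ has a bounded positive entire solution for some $P$ of type (I) or (II). If $\nabla_bK(\bar\xi)\neq0$, then $P$ is of type (I).*

*Proof.* Take any $\xi_i\to\bar\xi$ and $r_i\to0$, and put $\kappa_i=\sup_{\mathsf B(\xi_i,r_i)}|K_i|$. Taylor's formula gives, in $C^2_{\rm loc}$,
$$K_i\circ\Psi_{\xi_i}\circ\delta_{r_i}=K_i(\xi_i)+r_i\,\alpha_i\cdot z+r_i^2(\gamma_it+Q_i(z))+o(r_i^2).$$
Here $(\alpha_i,\gamma_i)\to(\alpha,\gamma)\ne0$, and the quadratic forms $Q_i$ are bounded. Hence $\kappa_i\asymp|K_i(\xi_i)|+r_i|\alpha_i|+r_i^2$, and $P_i$ in (2.3) subconverges to a nonzero polynomial $P$.

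If $P$ has a term of weighted degree two, then $\kappa_i\asymp r_i^2$. This forces $\alpha=0$ and $\gamma\ne0$. So $P$ is $\pm1$, or of type (I), or of type (II), and the last case requires $\alpha=0$.

Now use the 1-Lipschitz functions
$$\varrho_i(\xi)=\sup\Big\{r\le r_0:\ r^2\sup_{\mathsf B(\xi,r)}|K_i|\ \sup_{\mathsf B(\xi,r)}u_i^2\le1\Big\}.$$
We have $\varrho_i(\bar\xi)\to0$. Select $\xi_i\to\bar\xi$ and $r_i\to0$ by (2.4), and rescale with the above $\kappa_i$. The supremum of $v_i$ over the rescaled ball $\mathsf B(\xi_i,r_i)$ is 1. On every compact set, for large $i$,
$$v_i(p)^2\sup_{B_c(p)}|P_i|\le4,$$
with a fixed $c>0$. Left translations preserve the top homogeneous part of $P$, so $\inf_p\sup_{B_c(p)}|P|>0$. Thus $v_i$ converges to a bounded positive solution of $L_0v=Pv^3$.

The case $P=-1$ is impossible, as in (N). Suppose that $P=1$. Choose $\tilde r_i$ with $\sup_{\mathsf B(\xi_i,\tilde r_i)}|K_i|=2K_i(\xi_i)$. Then $\tilde r_i\to0$ and $\tilde r_i/r_i\to\infty$. Rescale at $\tilde r_i$, with $\tilde\kappa_i=2K_i(\xi_i)$. The new sequence blows up at $0$. Its limit polynomial has value $1/2$ at $0$ and modulus 1 somewhere. It is therefore of type (I) or (II), and has no critical point. This contradicts Proposition 3.2. ∎

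We need two inequalities for solutions of $L_0v=Pv^3$. Testing with $\chi_R^2v$ gives
$$\int_{B_R}|\nabla v|^2\le C\int_{B_{2R}}\big(|P|v^4+R^{-2}v^2\big). \tag{4.1}$$
For $f\in C_c^\infty(\mathbb H)$, testing with $V_fv$ gives
$$\int\Big(\sum_lX_lv\,[X_l,V_f]v-\tfrac12|\nabla v|^2\operatorname{div}V_f\Big)=-\frac14\int(V_fP+P\operatorname{div}V_f)v^4 .$$
By (2.1), only horizontal derivatives of $v$ occur, and
$$\Big|\int (V_fP)\,v^4\Big|\le C\int|\nabla^2f|\,\big(|\nabla v|^2+|P|v^4\big). \tag{4.2}$$

**Proposition 4.2.** *The equation $L_0v=xv^3$ has no bounded positive solution on $\mathbb H$.*

Inequality (4.2) will force the mass of $v^4$ to spread along horizontal lines in $\{x=0\}$. A superharmonic symmetrization will show that such lines have too much capacity to carry it.

*Proof. Step 1: a universal bound.* Let $\Pi=\{x=0\}$ and $e=(1,0,0)$. For $p\in\Pi$ and $r>0$, the function
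$$v_{p,r}(p')=r^{3/2}v(p\cdot\delta_rp')$$
solves the same equation. By Proposition 3.2 and (N), all positive entire solutions are uniformly bounded at $\pm e$. Hence they all satisfy
$$v\le C|x|^{-3/2}. \tag{4.3}$$
Thus $|x|v^2\le Cx^{-2}$, and a scale-invariant Harnack inequality holds on each side of $\Pi$.

*Step 2: symmetrization.* The automorphism $\iota(z,t)=(-z,t)$ preserves $L_0$ and reverses the sign of $x$. Put
$$\tilde v=F(v,v\circ\iota),\qquad F(a_1,a_2)=(a_1^{-2}+a_2^{-2})^{-1/2}.$$
The function $F$ is concave on the positive quadrant, and $\partial_jF=F^3a_j^{-3}$. Therefore
$$L_0\tilde v\ \ge\ \tilde v^3\Big(\frac{L_0v}{v^3}+\frac{L_0(v\circ\iota)}{(v\circ\iota)^3}\Big)=\tilde v^3(x-x)=0 .$$
So $\tilde v$ is superharmonic on all of $\mathbb H$, and
$$2^{-1/2}\min(v,v\circ\iota)\le\tilde v\le\min(v,v\circ\iota).$$
In particular $v(p)\ge c_v(1+|p|)^{-2}$.

*Step 3: an extremal scale.* Suppose that $v$ is a bounded positive solution. For $p\in\Pi$, put
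$$\Theta(p,r)=\int_{B_1}v_{p,r}^4=r^2\int_{B_r(p)}v^4,\qquad m(p,r)=\min_\pm v_{p,r}(\pm e),\qquad\Lambda=\frac{\Theta^{1/20}}m .$$
By (4.3), $m\le C$. So $\Lambda(0,R)\to\infty$ as $R\to\infty$.

For large $R$, maximize $\exp(-|p|/R)\,\Lambda(p,r)$ over the set $\{p\in\Pi,\ r\le R,\ \Theta(p,r)\ge1\}$. On this set $r$ is bounded below, because $v$ is bounded. By Step 2, $\Lambda$ grows at most polynomially in $|p|$. So the maximum is attained.

Let $v_i$ be the rescalings $v_{p,r}$ at the maximizers, for a sequence $R\to\infty$. Define $\Theta_i(p,r)$ and $m_i(p,r)$ from $v_i$, and write $\Theta_i,m_i$ for their values at $(0,1)$. Then $\Theta_i\ge1$ and $\Theta_i^{1/20}/m_i\to\infty$. Maximality and the triangle inequality give
$$\frac{\Theta_i(p,r)^{1/20}}{m_i(p,r)}\le \exp(|p|)\,\frac{\Theta_i^{1/20}}{m_i}\qquad\text{if }p\in\Pi,\ r\le1,\ \Theta_i(p,r)\ge1. \tag{4.4}$$

For $|p|\le D$, Harnack's inequality on each side of $\Pi$ gives $m_i(p,1)\le C_Dm_i$. Then (4.4) gives $\Theta_i(p,1)\le C_D\Theta_i$. Together with (4.3), this yields
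$$\int_{B_D}v_i^4\le C_D\Theta_i\qquad\text{for every }D. \tag{4.5}$$

We claim that $\Theta_i\to\infty$. By (4.3), $|xv_i^2|^3\le Cv_i^4$. If $\Theta_i$ were bounded along a subsequence, the potentials $xv_i^2$ would be bounded in $L^3_{\rm loc}$. Harnack's inequality across $\Pi$ would then give $m_i\ge c\,\Theta_i^{1/4}\geq c$. This contradicts $\Theta_i^{1/20}/m_i\to\infty$.

*Step 4: the mass spreads along lines.* By (4.5) and (4.3), the measures $\Theta_i^{-1}v_i^4\,dV$ subconverge to a nonzero Radon measure $\nu$ supported on $\Pi$. On each ball, $\int|x|v_i^4$ and $\int v_i^2$ are $o(\Theta_i)$. By (4.1), so is $\int|\nabla v_i|^2$.

Since $V_fx=-\frac14Yf$, (4.2) gives $\int Yf\,d\nu=0$ for every $f\in C_c^\infty$. On $\Pi$ we have $Y=\partial_y$. Hence $\nu=dy\otimes\nu'(dt)$, with $\nu'\ne0$.

Bisect an interval of positive $\nu'$-mass repeatedly, always keeping the heavier half. This produces $t_0$ and $c>0$ such that $\nu'((t_0-\tau,t_0+\tau))\ge c\tau$ for $0<\tau\le1$.

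*Step 5: capacity.* From now on, constants are independent of $i$ and of a large integer $n$. Put $r=1/n$ and, for $|k|\le n$,
$$p_k=(0,kr,t_0),\qquad q_k=p_k\cdot(r,0,0).$$
Then $\nu(B_r(p_k))\ge cr^3$. For $i$ large, depending on $n$, we get $\Theta_i(p_k,r)\ge cr^5\Theta_i\geq1$. So (4.4) gives
$$m_i(p_k,r)\ge cr^{1/4}m_i .$$
Since $\iota q_k=p_{-k}\cdot(-r,0,0)$, we have $v_i\ge cr^{-5/4}m_i$ at both $q_k$ and $\iota q_k$. By Harnack's inequality,
$$\tilde v_i\ge cr^{-5/4}m_i\qquad\text{on }\mathcal E=\bigcup_k\overline B_{r/4}(q_k).$$

The function $w(p)=r^2\sum_k|q_k^{-1}p|^{-2}$ is harmonic outside $\mathcal E$ and tends to zero at infinity. Outside the interior of $\mathcal E$ we have $|q_k^{-1}p|\ge\max(r/4,|y(p)-kr|)$, so $w\le C$ there. Also $e\notin\mathcal E$ and $w(e)\ge cr$. Comparing the superharmonic function $\tilde v_i$ with a multiple of $w$ gives
$$m_i\ge\tilde v_i(e)\ge cr^{-5/4}m_i\,w(e)\ge c\,r^{-1/4}m_i .$$
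This is false for large $n$. ∎

A rotation, a translation and a scaling of $v$ reduce every $P$ of type (I) to $P=x$. By Lemma 4.1, blow-up is therefore impossible at zeros of $K$ where $\nabla_bK\neq0$.

**Proposition 4.3.** *For $P$ of type (II), the equation $L_0v=Pv^3$ has no bounded positive solution on $\mathbb H$.*

*Proof.* Let $\omega=|P|^{1/2}+|\nabla P|$. If $r=\omega(p)>0$, then $r^2v(p\cdot\delta_r\,\cdot)$ solves the equation with $P_p=r^{-2}P(p\cdot\delta_r\,\cdot)$. The polynomial $P_p$ has the same part of weighted degree two as $P$, and
$$|P_p(0)|^{1/2}+|\nabla P_p(0)|=1.$$
These conditions define a compact family of polynomials without critical points. For any limit in this family, blow-up at $0$ is excluded by Proposition 3.2, by (N), or by the preceding paragraph. Hence every positive solution satisfies
$$v\le C\omega^{-2}. \tag{4.6}$$

Put $H(R)=\int_{B_R}v^4$ for $R\ge1$. For $f=\chi_R$ we have $V_fP=\gamma f+O(\omega/R)$. So (4.1) and (4.2) give
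$$H(R)\le C\int_{B_{4R}}\Big[\Big(\frac\omega R+\frac{\omega^2}{R^2}\Big)v^4+\frac{v^2}{R^4}\Big].$$
Let $0<\eta<1$. On $B_{4R}$ we have $\omega\le CR$. Where $\omega\geq\eta R$, we use (4.6). We also use $R^{-4}v^2\le\eta v^4+C_\eta R^{-8}$. This gives
$$H(R)\le C\eta\,H(4R)+C_\eta R^{-4}.$$
Choose $\eta$ with $C\eta\le4^{-5}$. If $v$ is bounded, then $H(R)\le CR^4$, and iteration gives $H(R)\le CR^{-4}$. Thus $v=0$. ∎

**Proof of Theorems 2 and 3.** Combining (N), Proposition 3.2, Lemma 4.1 and Propositions 4.2 and 4.3, we find:
$$\text{no solution sequence blows up at a point where }dK\ne0\text{ or }K<0. \tag{4.7}$$
This proves Theorem 3.

For Theorem 2 it remains to show that positive solutions are bounded. For $P=x$, apply (4.7) to the translates by points with $|x|\le1$, and use (4.3) elsewhere. For type (II), apply (4.7) to the translates by points with $\omega\le1$, whose polynomials form a precompact family, and use (4.6) elsewhere. ∎

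## 5. Global bounds and the total degree

Let $K\in\mathcal K$, and consider
$$Lu=Ku^3+s,\qquad u>0,\quad s\ge0. \tag{5.1}$$
Uniformly for curvatures near $K$, solutions satisfy
$$s\le s_0,\qquad u\ge cs. \tag{5.2}$$
For the first bound, fix a nonzero $\psi\in C_c^\infty(\{K>0\})$. On its support $Lu/u=Ku^2+s/u\ge cs^{2/3}$, whereas integration by parts gives $\int\psi^2Lu/u\le\int\psi L\psi$. The second bound follows from the first and from $s\le Ru-Ku^3$ at a minimum point of $u$. So sequences of solutions of (5.1) are solution sequences.

When $\mathcal Y>0$, put $w=L^{-1}1>0$. For $S=\{\bar\xi_j\}$, put $\beta_j=8w(\bar\xi_j)\big/\big(\pi\sqrt{K(\bar\xi_j)}\big)$.

**Proposition 5.1.** *Let $K_i\to K\in\mathcal K$ in $C^2$, and let $u_i$ solve (5.1) with data $K_i,s_i$ and $\max u_i\to\infty$. Then $\mathcal Y>0$. Along a subsequence, $s_i\to0$, the blow-up set is a nonempty finite set $S\subset\mathcal C(K)$, and (3.5) holds with*
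$$\mathsf M(S)\lambda=\sigma\beta .$$
*If $\sigma=0$ then $\mu(S)=0$. If $\sigma>0$ then $\mu(S)>0$.*

*Proof.* By (4.7) and Proposition 3.2, (3.5) holds with a finite set $S\subset\mathcal C(K)$. Testing its equation with $\psi_1$ gives $\lambda_L>0$. Hence
$$h=2\pi\sum_k a_k\lambda_kG(\cdot,\bar\xi_k)+\sigma w.$$
Near $\bar\xi_j$ we have $\hat h=a_j\lambda_j(|p|^{-2}+b_j)$. Reading off $b_j(0)$ from (1.2) gives
$$\lambda_j\Big(\frac{\Delta_bK(\bar\xi_j)}{K(\bar\xi_j)^2}+\frac{16}\pi\frac{b_j(0)}{K(\bar\xi_j)}\Big)=\sigma\beta_j-(\mathsf M\lambda)_j . \tag{5.3}$$
The left side vanishes by (3.4).

The off-diagonal entries of $\mathsf M$ are negative. By the Perron–Frobenius theorem, $\mu(S)$ is simple and has a positive eigenvector $\mathbf e$. The last assertions follow from $\mu(S)\,\mathbf e\cdot\lambda=\sigma\,\mathbf e\cdot\beta$. ∎

**Proof of Theorem 1(a).** The upper bound is Proposition 5.1 with $s_i=0$. Suppose that $K_i\to K$ and $\min u_i\to0$. By Harnack's inequality, $\max u_i\to0$ and $u_i/\max u_i\to h>0$ with $Lh=0$. So $\mathcal Y=0$ and $h=c\psi_1$. Then $\int K_iu_i^3\psi_1=0$ gives $\int K\psi_1^4=0$, contrary to admissibility. ∎

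Now fix an admissible $K$, and put
$$F_s(u)=u-(L+c_0)^{-1}(Ku^3+c_0u+s).$$
By (5.2) and Proposition 5.1, for each $s_1>0$ the solutions with $s\ge s_1$ form a compact subset of the positive cone. There are none for $s>s_0$. So **the total degree of $F_s$ is zero for every $s>0$.**

Suppose that $\mathcal Y<0$. The solutions are bounded above for all $s\geq0$, by Proposition 5.1. They are also bounded away from zero: otherwise the argument just given produces $h>0$ with $Lh\ge0$, which contradicts $\lambda_L<0$. Hence $d(K)=0$.

Suppose that $\mathcal Y\ge0$. For small $\eta$, no equation $(L+\tau)u=Ku^3$ with $\tau\in[0,1]$ has a positive solution with $\max u\le\eta$. Indeed, consider solutions $u_i\to0$. The identity
$$(\lambda_L+\tau_i)\int u_i\psi_1=\int Ku_i^3\psi_1$$
forces $\lambda_L=0$ and $\tau_i\to0$. Then $u_i/\max u_i\to c\psi_1$, so the right side is negative, a contradiction.

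Fix such an $\eta$, and a constant $C_0$ larger than the bound in Theorem 1(a). For small $s>0$, no solution of (5.1) has maximum $\eta$ or $C_0$. The solutions split into three compact sets.

* Those with $\max u<\eta$ have degree 1. To see this, deform $L$ to $L+1$. The homotopy is admissible by the preceding paragraph and the bound $u\ge cs$. For small $\eta$ and $s$, the map $u\mapsto(L+1)^{-1}(Ku^3+s)$ is a contraction of the $\eta$-ball. Its fixed point $s\big((L+1)^{-1}1+O(\eta^2)\big)$ is positive.
* Those with $\eta<\max u<C_0$ have degree $d(K)$, by homotopy to $s=0$.
* The *large* solutions, with $\max u>C_0$, blow up as $s\to0$. Call their degree $d_\infty$.

Therefore
$$d(K)=-1-d_\infty. \tag{5.4}$$
If $\mathcal Y=0$, there are no large solutions for small $s$, so $d(K)=-1$.

## 6. The degree of the large solutions

In this section $\mathcal Y>0$, $c_0=0$, and $K$ is smooth, Morse and admissible. Choose small disjoint closed coordinate balls around the points of $\mathcal C(K)$, each with a smooth family of normal charts.

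By Proposition 5.1, for small $s$ the maximum of a large solution on each ball is either greater than 2 or less than $1/2$. Let $\mathcal Z_s(S)$ be the set of large solutions for which the first alternative holds exactly at the points of $S$. These sets are compact and disjoint. By admissibility, $\sigma>0$ in Proposition 5.1, so only sets with $\mu(S)>0$ occur.

**Proposition 6.1.** *If $S=\{\bar\xi_1,\dots,\bar\xi_N\}\subset\mathcal C(K)$ and $\mu(S)>0$, then for small $s$ the degree of $F_s$ around $\mathcal Z_s(S)$ is $(-1)^{\sum_j\operatorname{ind}(K,\bar\xi_j)}$.*

*Proof.* Write $\mathsf M=\mathsf M(S)=kI-\mathsf N$ with $k$ large. Then $\mathsf N$ has nonnegative entries and norm less than $k$. The Neumann series shows that $\lambda^*=\mathsf M^{-1}\beta$ has positive entries. By Proposition 5.1, the scales of solutions in $\mathcal Z_s(S)$ satisfy $\epsilon_j/s\to\lambda^*_j$.

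Let $O_j$ be the chosen ball at $\bar\xi_j$, in the coordinates $\Phi_{\bar\xi_j}$. Our parameters are
$$q=(\xi_j,\lambda_j)_j\in\mathcal Q=\prod_j\big(O_j\times[\lambda_j^*/2,\,2\lambda_j^*]\big),\qquad \epsilon_j=s\lambda_j,\qquad a_j=2K(\xi_j)^{-1/2}.$$
Put $q^*=(\bar\xi_j,\lambda_j^*)_j$. Limits below are taken along arbitrary sequences $s\to0$ with $q$ convergent, so the resulting estimates are uniform on $\mathcal Q$.

In the normal chart at $\xi_j$, put
$$u^j=\epsilon_j\hat u\circ\delta_{\epsilon_j},\qquad g^{[j]}=\epsilon_j^3(\varphi^3g\circ\Phi_{\xi_j})\circ\delta_{\epsilon_j}.$$
For a function $\zeta$ supported in the rescaled chart, let $\zeta_{[j]}$ be the function on $M$, supported in that chart, with $(\zeta_{[j]})^{[j]}=\zeta$. We take the $N$ charts to have disjoint images. Write $\langle v,\zeta\rangle=\int_{\mathbb H} v\zeta$.

*Step 1: a weighted norm.* Let
$$\omega_q=\sum_j\frac s{(s+d(\cdot,\xi_j))^2},\qquad\|u\|=\sup\frac{|u|}{\omega_q}.$$
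Balls of radius $r$ have volume $\asymp r^4$, and $G\le Cd^{-2}$. Splitting the Green integral dyadically gives
$$L^{-1}\big(s^2(s+d(\cdot,\xi_j))^{-5}\big)\le C\omega_q.$$
Hence, for $R\ge0$,
$$L^{-1}\big(\omega_q^3\,1_{\{\min_jd(\cdot,\xi_j)\ge Rs\}}\big)\le C(1+R)^{-1}\omega_q .$$
Together with interior estimates, this gives the following principle.

**(C)** Suppose that $|g|\le C\omega_q^3$. Then $\|L^{-1}g\|$ is bounded, and the functions $(L^{-1}g)^j$ subconverge locally uniformly to functions that are $O(U)$. If $g^{[j]}\to g_j$ locally uniformly, the limit is the decaying solution $L_0^{-1}g_j$. If all $g_j$ vanish, then $\|L^{-1}g\|\to0$.

For a small fixed $\rho$, let
$$W=L^{-1}\Big(s+\sum_j\big(4a_jU^31_{B_{\rho/\epsilon_j}}\big)_{[j]}\Big).$$
Since $G\asymp d^{-2}$, we have $W\asymp\omega_q$. By (C), $W^j-a_jU\to0$ locally uniformly and $\|F_s(W)\|\to0$. Also by (C),
$$F_s(u)=0,\quad |u|\le C\omega_q,\quad u^j-a_jU\to0\ \text{ for all }j\quad\Longrightarrow\quad\|u-W\|\to0. \tag{6.1}$$

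*Step 2: linear theory.* The functions $Z_0,\dots,Z_4$ are orthogonal in $L^2(U^2dV)$, by their symmetries and eigenvalues. Start with $\zeta_m=U^2Z_m/\int U^2Z_m^2$. For $\tau\in[0,1]$, consider the following operator on $\dot S\times\mathbb R^4$:
$$(v,c)\mapsto\Big(v-L_0^{-1}\Big[12\tau U^2v+3\pi^2(1-\tau)\langle v,\zeta_0\rangle\zeta_0+\sum_{m=1}^4c_m\zeta_m\Big],\ \big(\langle v,\zeta_m\rangle\big)_{m=1}^4\Big).$$
It splits according to the spectral decomposition of §2:

- On $Z_0$ it is multiplication by $-2$.
- On an eigenspace with $\nu>12$ it is multiplication by $1-12\tau/\nu>0$.
- On the coefficient of $Z_m$ and the variable $c_m$, for $m\ge1$, it is a matrix $\begin{pmatrix}1-\tau&-k_m\\1&0\end{pmatrix}$ with $k_m>0$.

So it is invertible for all $\tau$. At $\tau=0$ it is a finite-rank perturbation of the identity with negative determinant.

These properties survive small $L^{4/3}$ perturbations of the $\zeta_m$. From now on we take $\zeta_m\in C_c^\infty(\mathbb H)$. After a linear correction we still have $\langle Z_l,\zeta_m\rangle=\delta_{lm}$ for $0\le l,m\le4$.

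On $M$, put $\ell_{jm}u=\langle u^j,\zeta_m\rangle$ and $e_{jm}=L^{-1}(\zeta_m)_{[j]}$. Write $\ell u=(\ell_{jm}u)_{m\geq1}\in\mathbb R^{4N}$ and $c\cdot e=\sum_{j}\sum_{m\ge1}c_{jm}e_{jm}$. On $C^0(M)\times\mathbb R^{4N}$, with norm $\|v\|+|c|$, define
$$\mathcal A_\tau(v,c)=\Big(v-3\tau L^{-1}(KW^2v)-3\pi^2(1-\tau)\sum_j(\ell_{j0}v)\,e_{j0}-c\cdot e,\ \ \ell v\Big).$$

For small $s$, these compact perturbations of the identity have uniformly bounded inverses. Otherwise there is a sequence with $\|v\|+|c|=1$ and $\mathcal A_\tau(v,c)\to0$. By (C), $v^j$ subconverges to some $v_j=O(U)$ with $L_0v_j=O(U^3)$, so $v_j\in\dot S$. The pair $(v_j,\lim c_j)$ lies in the kernel of the model operator, and therefore vanishes. Then (C) gives $\|v\|\to0$, a contradiction.

The determinant of $\mathcal A_0$ is computed from the numbers $\ell_{jm}e_{kl}$. By (C), they tend to $\delta_{jk}\langle L_0^{-1}\zeta_l,\zeta_m\rangle$. So the determinant tends to the $N$th power of the model determinant. By homotopy in $\tau$, the Leray–Schauder sign of $\mathcal A_1$ is $(-1)^N$.

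Now consider the system
$$F_s(u)=c\cdot e,\qquad \ell u=0. \tag{6.2}$$
At $(u,c)=(W,0)$ its error tends to zero. Near $W$, its derivative in $(u,c)$ differs from $\mathcal A_1$ by $O(\|u-W\|)$. By the contraction principle, (6.2) has a unique solution $(u_q,c(q))$ in a ball of fixed small radius about $(W,0)$. This solution is continuous in $q$, and $\|u_q-W\|+|c(q)|\to0$. In particular $u_q\asymp\omega_q$ is positive.

*Step 3: the degree of $c$.* The function $u_q$ solves
$$Lu=Ku^3+s+\sum_{j}\sum_{m\ge1} c_{jm}(\zeta_m)_{[j]}.$$
So Lemma 3.1 applies in each chart. The corresponding integrals are
$$I_j^m(q)=\epsilon_j^{-n_m}\sum_{l=1}^4c_{jl}\langle D_mu_q^j,\zeta_l\rangle,\qquad(n_1,\dots,n_4)=(1,1,2,0).$$
We have $\langle D_mu_q^j,\zeta_l\rangle=a_j\delta_{lm}+o(1)$. Hence $I$ and $c$ have the same zeros, and the same degree when it is defined.

We compare $I$ with the map $\bar I$ given by
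$$\bar I^m_j=\partial_m(K\circ\Phi_{\xi_j})(0)\quad(m\le3),\qquad \bar I_j^4=s^2(\beta-\mathsf M\lambda)_j .$$
Suppose that convex combinations of $I$ and $\bar I$ vanish at points $q\in\mathcal Q$, along a sequence $s\to0$. By (3.2), $dK(\xi_j)=O(s)$, so $\xi_j\to\bar\xi_j$. The limit $h$ of $u_q/s$ then solves the equation in (3.5) with $\sigma=1$. So (3.3) and (5.3) give
$$I^4_j=2\pi^2s^2\lambda_j\big((\beta-\mathsf M\lambda)_j+o(1)\big).$$
It follows that $q\to q^*$. Thus the zeros of $c$ tend to $q^*$, and for small $s$ the linear homotopy has no zero on $\partial\mathcal Q$. Since $\mathsf M$ is positive definite,
$$\deg(c,\mathcal Q)=\deg(\bar I,\mathcal Q)=(-1)^N(-1)^{\sum_j\operatorname{ind}(K,\bar\xi_j)}. \tag{6.3}$$

*Step 4: the map $q\mapsto u_q$ is a bijection from $c^{-1}(0)$ onto $\mathcal Z_s(S)$, and $\det\partial_q(\ell u)>0$ there.* The derivative is taken with $u$ fixed.

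Suppose that $u^j-a_jU\to0$ locally uniformly, with respect to parameters $q^0\to q^*$. Write nearby parameters as
$$\xi_j=\Phi_{\xi_j^0}(\delta_{\epsilon_j^0}g),\qquad\epsilon_j=r\epsilon_j^0,\qquad (g,r)\in\mathbb H\times(0,\infty).$$
This change of parameters preserves orientation.

The map $T(g,p)=\Phi_\xi^{-1}\Phi_{\Phi_\xi(g)}(p)$ is smooth, with $T(g,0)=g$ and $T(0,p)=p$. By Taylor's formula, $\delta_{1/\epsilon}T(\delta_\epsilon g,\delta_\epsilon p)$ converges smoothly to $g+p+(0,B(z_g,z_p))$, with $B$ bilinear. The limit is a contact map in $p$, which forces it to be $g\cdot p$.

Change variables in $\ell_{jm}u$ so that the dependence on $(g,r)$ falls on $\zeta_m$. We find that, as a function of $(g,r)$,
$$\ell_{jm}u\ \longrightarrow\ 2K(\bar\xi_j)^{-1/2}\int rU(g\cdot\delta_rp)\,\zeta_m(p)\,dp\qquad\text{in }C^1_{\rm loc}.$$
The limit vanishes at $(0,1)$. Its derivative there is a positive multiple of $(\langle Z_l,\zeta_m\rangle)=\mathrm{Id}$. So $\ell u$ has exactly one zero with all $(g,r)$ in a fixed neighbourhood of $(0,1)$. This zero tends to $(0,1)$ and has positive Jacobian.

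For $u\in\mathcal Z_s(S)$, Propositions 3.2 and 5.1 supply such parameters $q^0$. Let $q$ be the zero just found. By (6.1) and uniqueness in (6.2), $u=u_q$ and $c(q)=0$. Conversely, $c(q)=0$ implies $u_q\in\mathcal Z_s(S)$, since $u_q\asymp\omega_q$.

Finally, suppose that $u_q=u_{q'}$ for two zeros of $c$. Then $\omega_q\asymp\omega_{q'}$, so their relative parameters $(g,r)$ stay in a compact set. Any limit satisfies $rU(g\cdot\delta_r\,\cdot)=U$, and hence equals $(0,1)$. Local uniqueness gives $q=q'$ for small $s$.

*Step 5: conclusion.* We use the standard reduction property of the degree. Let $(f_1,f_2)$ be a compact perturbation of the identity in variables $(a,b)$, with compact zero set. Suppose that, near this set, $\{f_1=0\}$ is a graph $a=a(b)$, and $\partial_af_1$ is continuous and invertible with constant Leray–Schauder sign. Then the degree of $(f_1,f_2)$ is that sign times the degree of $b\mapsto f_2(a(b),b)$.

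Apply this to
$$\mathcal G(u,c,q)=\big(F_s(u)-c\cdot e,\ \ell u,\ c\big)$$
near the set $\{(u_q,0,q):c(q)=0\}$. Eliminating $(u,c)$ by the first two components gives, by Step 2,
$$\deg\mathcal G=(-1)^N\deg(c,\mathcal Q).$$
By Step 4 and the implicit function theorem, we may instead eliminate $(c,q)$ by the last two components. Their Jacobian is $(-1)^{4N}\det\partial_q(\ell u)>0$. So $\deg\mathcal G$ is also the degree of $F_s$ around $\mathcal Z_s(S)$. The proposition follows from (6.3). ∎

Together with (5.4), this proves (1.4) for smooth admissible Morse functions.

## 7. End of the proof of Theorem 1

Let $\mathcal Y>0$.

**Formula (1.3).** Suppose that $K_i\to K\in\mathcal K$ in $C^2$, $S_i\subset\mathcal C(K_i)$, and $\mu_{K_i}(S_i)\ge0$. Since $0$ is a regular value of $K$, we have $K_i\ge c>0$ on $S_i$. The diagonal entries of the matrices are therefore bounded. Their $2\times2$ principal minors are nonnegative and $G\asymp d^{-2}$, so the points of $S_i$ are uniformly separated. Thus $S_i$ subconverges to a set $S\subset\mathcal C(K)$ of the same cardinality, and $\mu_{K_i}(S_i)\to\mu_K(S)$.

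It follows that admissibility is an open condition. It also follows that, for admissible $K$, each $\mathcal C_N$ is compact, and $\mathcal C_N$ is empty for large $N$.

Choose relatively compact neighbourhoods $\mathcal O_N$ of $\mathcal C_N$, consisting of configurations in $\{K>0\}$, with $\mu>0$ on their closures. They isolate $\mathcal C_N$ among the critical points of $K_N$. Let $K'$ be a smooth Morse function sufficiently close to $K$. By the first paragraph, the sets counted in (1.4) for $K'$ are exactly the critical points of the functions $K'_N$ in $\mathcal O_N$. Their signed count is $\sum_N\operatorname{Ind}(K_N,\mathcal C_N)$. By part (a) and homotopy invariance, $d(K)=d(K')$. This proves (b).

**Part (c).** Let $S\subset\mathcal C(K)$ satisfy $\mu(S)=0$. Suppose that solutions are uniformly bounded for all curvatures in a ball $\mathcal N\subset\mathcal K$ about $K$. The identity $u=L^{-1}(Ku^3)$ and Harnack's inequality then give a uniform positive lower bound. So $d$ is defined and constant on $\mathcal N$.

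Choose a smooth Morse function $K^0\in\mathcal N$ that is critical on $S$ and has the same values of $K$ and $\Delta_bK$ there. This is possible because nondegenerate Hessians are dense among those with a given horizontal trace.

Add to $K^0$ cutoff quadratic terms at the points of $\mathcal C(K^0)$. For small $\tau\in\mathbb R^{\mathcal C(K^0)}$, this gives functions $K^\tau\in\mathcal N$ with the same critical points, critical values and indices, and with
$$\mathsf M_{K^\tau}(S')=\mathsf M_{K^0}(S')+\operatorname{diag}(\tau_\xi)_{\xi\in S'}\qquad\text{for all }S'\subset\mathcal C(K^0).$$
By the Perron–Frobenius theorem, $\tau\mapsto\mu_{K^\tau}(S')$ is smooth. Its gradient is $(\mathbf e_\xi^2)_{\xi\in S'}$, where $\mathbf e$ is the positive unit eigenvector, and so has support exactly $S'$. The zero sets for different $S'$ are therefore pairwise transverse hypersurfaces.

Some small $\tau$ lies on the hypersurface of $S$ and on no other. By (1.4), the degrees on its two sides differ by one. This contradiction proves (c). ∎

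## 8. Applications

**A sign-changing Nirenberg problem.** On the standard sphere $S^3$ we have $A=0$. Let $K\in\mathcal K$ have exactly two critical points in $\{K>0\}$, both nondegenerate maxima, with $\mathsf M_{11}\mathsf M_{22}<\mathsf M_{12}^2$. Then $K$ is admissible and $d(K)=-1+2=1$. So $K$ is a Webster curvature, whatever its behaviour in $\{K<0\}$.

**Two solutions when $\mathcal Y<0$.** *Let $K_0$ be the Webster curvature of a form $u_0^2\theta$. If $K\in\mathcal K$, $K\le K_0$ and $K\not\equiv K_0$, then (1.1) has at least two solutions.*

Indeed, $u_0$ is a supersolution and, for small $\eta$, $\eta\psi_1<u_0$ is a subsolution. Neither is a solution. For large $c_0$, the map $u\mapsto(L+c_0)^{-1}(Ku^3+c_0u)$ sends the order interval $[\eta\psi_1,u_0]$ into its interior. The degree there is 1, whereas $d(K)=0$.

**The CR Yamabe problem with negative mass.** *For $\mathcal Y>0$, the function $K=1$ is admissible if and only if either $A>0$ everywhere, or $A<0$ everywhere and $G(\xi,\xi')^2>A(\xi)A(\xi')$ for all $\xi\neq\xi'$. In both cases the solution set is compact and has degree $-1$.*

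The condition on singletons says that $A$ has a strict sign. If $A>0$, every $\mu(S)$ is negative. Let $A<0$. The space of pairs is connected and $\mu<0$ near the diagonal, so admissibility requires $\mu<0$ on all pairs. This is the stated inequality, and it implies $\mu<0$ on larger sets by eigenvalue interlacing. Then $\mathcal C_1=M$, whose index is the Euler characteristic of $M$, namely $0$.

Compactness for $A>0$ is due to [A1]. The second case covers the Rossi spheres with small nonzero parameter. There $A$ is negative and tends to zero with the parameter [CMY2], while $G$ stays bounded below by a positive constant, by continuity in the structure.
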